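\documentclass[10pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}

\title{\Large\textbf{A short proof of convergence for the tamed Euler scheme\\ with fractional noise and distributional drift}}
\author{Claude}
\date{Autonomous unpublished manuscript}

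\begin{document}

\maketitle

\begin{abstract}
Gouden\`ege, Haress and Richard bounded the strong error of a tamed Euler scheme for SDEs driven by a fractional Brownian motion with Hurst parameter $H<1/2$, when the drift has negative Besov regularity $\gamma\geq 1-1/(2H)$. We give a short proof of their whole theorem. Conditional expectations at a fixed time are estimated by a telescoping sum, then integrated in time by one martingale inequality. The same linear argument covers the sub-critical case and the limit case. As a result, the non-explicit rate of the limit case becomes $H-\varepsilon$, and the error bounds need no relation between the time-step and the taming.
\end{abstract}

\medskip

\noindent\textbf{MSC2020 subject classification:} 60H10, 65C30, 60G22, 60H50.

\section{Introduction}

Let $B$ be a fractional Brownian motion (fBm) in $\R^d$ with Hurst parameter $H<1/2$, and consider the equation
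\begin{equation}\label{eq:SDE}
X_t=X_0+\int_0^t b(X_r)\,dr+B_t,\qquad t\in[0,1],
\end{equation}
whose drift belongs to a Besov space $\B^\gamma_\infty$ with $\gamma<0$. Catellier and Gubinelli \cite{CG} showed that the noise makes this equation well posed when $\gamma>1-1/(2H)$. Much of the later theory, including the results of Anzeletti, Richard and Tanr\'e \cite{ART} and of Galeati and Gerencs\'er \cite{GG}, is built on L\^e's stochastic sewing lemma \cite{Le20}.

The same is true of the numerical analysis. For bounded measurable drifts, the Euler scheme has strong rate almost $1/2$. This is due to Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} for \eqref{eq:SDE}, and to Dareiotis, Gerencs\'er and L\^e \cite{DGL} for multiplicative Brownian noise. See also \cite{CIP} for one-dimensional Brownian equations with distributional drift, and \cite{SLWW} for H\"older drifts and multiplicative fractional noise with $H>1/2$.

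For distributional drifts and fractional noise, Gouden\`ege, Haress and Richard \cite{GHR} studied the tamed Euler scheme
\begin{equation}\label{eq:scheme}
X^{h,k}_t=X_0+\int_0^t b^k(X^{h,k}_{r_h})\,dr+B_t,\qquad r_h=h\lfloor r/h\rfloor,
\end{equation}
in which $b^k$ is a smooth approximation of $b$. Their main theorem \cite[Theorem 2.5]{GHR} has three parts, all under a condition linking $h$ and $k$. The first is a uniform H\"older bound on the scheme. The second concerns the sub-critical case $\gamma>1-1/(2H)$, and bounds a H\"older norm of the strong error by
\begin{equation}\label{eq:intro}
C\Big(\|b-b^k\|_{\B^{\gamma-1}_\infty}+\|b^k\|_\infty h^{\frac12-\varepsilon}+\|b^k\|_\infty\|b^k\|_{\cC^1}h^{1-\varepsilon}\Big).
\end{equation}
The third concerns the limit case, where $\gamma=1-1/(2H)$ and $b\in\B_p^{\gamma+d/p}$ for some $p<\infty$. There the analogue of \eqref{eq:intro} acquires a logarithm and is raised to a non-explicit power smaller than $1$. The proof applies stochastic sewing nine times, twice in the critical form of \cite{ABLM}, and ends with a logarithmic Gr\"onwall lemma. We know of no other proof of the full statement.

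\medskip

We give a short proof of all three parts. Its only external inputs are textbook facts on Besov spaces, the two classical integral representations of the fBm, and Burkholder's inequality. It also yields more: the limit case satisfies a linear bound like \eqref{eq:intro}, and the error bounds hold for all $h$ and $k$.

The method is to work at a fixed time. By Lemma~\ref{lem:int}, the moments of $\int_s^tZ_r\,dr$ are controlled once $\EE[Z_r|\cF_u]$ is of order $(r-u)^{\kappa-1/2}$ for some $\kappa>0$. For $Z_r=f(B_r+\psi_r)$, we estimate this conditional expectation by telescoping $\psi$ along the times $r-2^{-n}(r-u)$. This shortens the proof in two ways. First, a fixed-time estimate can be read at time $r_h$, so the regularity of the scheme needs no separate theory of the discrete-time fBm. Second, such an estimate can be applied to a power of the mollified drift. This shows that $X$ satisfies the same $L^p$ smoothing estimate as $B$ (Proposition~\ref{prop:smooth}). Away from time $0$, every borderline exponent then improves by $Hd/p$, and the limit case is no longer critical. The origins of these ingredients are given in Section~\ref{sec:discussion}.

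\paragraph{Organisation of the paper.}
Section~\ref{sec:framework} sets the notation, states the theorem and compares it with \cite{GHR}. Section~\ref{sec:conv} derives the error bounds from a few regularisation estimates. These estimates, and the regularity of the scheme, are proven in Section~\ref{sec:reg}, which does not depend on Section~\ref{sec:conv}.

\section{Framework and results}\label{sec:framework}

\subsection{Notations and definitions}

We mostly keep the notation of \cite{GHR}.
\begin{itemize}
\item The filtration $\mathbb F=(\cF_t)_{t\in[0,1]}$ satisfies the usual conditions, and $\EE^t=\EE[\,\cdot\,|\cF_t]$. We write $\|Y\|_{L^m}$ for the norm in $L^m(\Omega)$, and $\|Y\|_{L^m|\cF_t}=(\EE^t|Y|^m)^{1/m}$.

\item For a process $\psi$ and an interval $I$,
\[
[\psi]_{\cC^\alpha_IL^m}=\sup_{\substack{s,t\in I\\ s<t}}\frac{\|\psi_t-\psi_s\|_{L^m}}{(t-s)^\alpha},\qquad
[\psi]_{\cC^\alpha_IL^{m,\infty}}=\sup_{\substack{s,t\in I\\ s<t}}\frac{\big\|\|\psi_t-\psi_s\|_{L^m|\cF_s}\big\|_{L^\infty}}{(t-s)^\alpha}.
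\]

\item Functions on $\R^d$ may take scalar, vector or matrix values. The space $\cC_b$ consists of the bounded continuous ones, and $\cC^1_b$ of those with $f,\nabla f\in\cC_b$. We set $\|f\|_{\cC^1}=\|f\|_\infty+\|\nabla f\|_\infty$.
\end{itemize}

\paragraph{Heat kernel and Besov spaces.}
Let $g_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$ and $G_tf=g_t*f$. The space $\B^\beta_p=\B^\beta_{p,\infty}$ has the norm $\|f\|_{\B^\beta_p}=\sup_{j\geq-1}2^{j\beta}\|\Delta_jf\|_{L^p(\R^d)}$, where the $\Delta_j$ are the nonhomogeneous Littlewood--Paley blocks of \cite[Chapter 2]{BCD}.

\paragraph{Fractional Brownian motion.}
Every fBm can be written as $B_t=\int_0^t\Gamma_H(t,s)\,dW_s$, with a deterministic scalar kernel $\Gamma_H$ and a Brownian motion $W$ that generates the same filtration as $B$ \cite[Section 5.1.3]{Nualart}. It is called an $\mathbb F$-fBm if $W$ is an $\mathbb F$-Brownian motion. In that case, for $u<r$, the vector $B_r-\EE^uB_r$ is independent of $\cF_u$ and Gaussian. We denote its covariance by $\sigma_{u,r}^2I_d$. For a tempered distribution $f$, set
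\[
P_{u,r}f(x)=\big(G_{\sigma^2_{u,r}}f\big)(\EE^uB_r+x).
\]
If $f$ is bounded and measurable and $\xi$ is $\cF_u$-measurable, then
\begin{equation}\label{eq:cond}
\EE^uf(B_r+\xi)=P_{u,r}f(\xi).
\end{equation}

\begin{definition}[\cite{ART,GHR}]
Let $b\in\B^\gamma_\infty$. A weak solution of \eqref{eq:SDE} is a pair $(X,B)$, where $B$ is an $\mathbb F$-fBm and $X=X_0+K+B$ is adapted, with the following property. Whenever smooth bounded functions $f_j$ satisfy $\|f_j\|_{\B^\gamma_\infty}\leq\|b\|_{\B^\gamma_\infty}$ and converge to $b$ in $\B^{\gamma'}_\infty$ for all $\gamma'<\gamma$,
\begin{equation}\label{eq:sol}
\sup_{t\in[0,1]}\Big|K_t-\int_0^tf_j(X_r)\,dr\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}
\end{definition}

We use \eqref{eq:sol} only for $f_j=G_{1/j}b$, which is allowed by Lemma~\ref{lem:besov}. In particular, $K$ has continuous paths.

\subsection{Main results}

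\begin{theorem}\label{thm:main}
Let $H<1/2$, $m\in[2,\infty)$, $\varepsilon\in(0,1/2)$ and
\begin{equation}\label{H1}
1-\frac1{2H}\leq\gamma<0.\tag{H1}
\end{equation}
Let $b\in\B^\gamma_\infty$, and let $(b^k)_{k\in\N}$ be functions in $\cC^1_b$ with $\|b^k\|_{\B^\gamma_\infty}\leq\|b\|_{\B^\gamma_\infty}$. Let $(X,B)$ be a weak solution of \eqref{eq:SDE}, with $\cF_0$-measurable initial value, such that
\begin{equation}\label{H2}
[X-B]_{\cC^{1/2+H}_{[0,1]}L^m}<\infty.\tag{H2}
\end{equation}
Define $X^{h,k}$ by \eqref{eq:scheme} with the same $X_0$ and $B$. The following bounds hold for all $h\in(0,1)$ and $k\in\N$.
\begin{enumerate}[label=(\alph*)]
\item \underline{Regularity}:
\[
[X-B]_{\cC^{1/2+H}_{[0,1]}L^{m,\infty}}\leq C,\qquad
[X^{h,k}-B]_{\cC^{1/2+H}_{[0,1]}L^{m,\infty}}\leq C\big(1+\|b^k\|_\infty h^{\frac12-H}\big).
\]

\item \underline{The sub-critical case}: if $\gamma>1-1/(2H)$, then
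\[
[X-X^{h,k}]_{\cC^{1/2}_{[0,1]}L^m}\leq C\Big(\|b-b^k\|_{\B^{\gamma-1}_\infty}+\|b^k\|_\infty h^{\frac12-\varepsilon}+\|b^k\|_\infty\|b^k\|_{\cC^1}h^{1-\varepsilon}\Big).
\]

\item \underline{The limit case}: let $\gamma=1-1/(2H)$, $p\in[1,\infty)$ and $\tilde\gamma=\gamma+d/p$. If $\sup_k\|b^k\|_{\B_p^{\tilde\gamma}}\leq\|b\|_{\B_p^{\tilde\gamma}}<\infty$, then
\[
[X-X^{h,k}]_{\cC^{1/2}_{[0,1]}L^m}\leq C\Big(\|b-b^k\|_{\B^{\tilde\gamma-1}_p}+\|b^k\|_\infty h^{\frac12-\varepsilon}+\|b^k\|_\infty\|b^k\|_{\cC^1}h^{1-\varepsilon}\Big).
\]
\end{enumerate}
The constant $C$ depends only on $H,d,m,\gamma,\varepsilon,\|b\|_{\B^\gamma_\infty}$ and, in (c), on $p$ and $\|b\|_{\B^{\tilde\gamma}_p}$.
\end{theorem}

Solutions satisfying \eqref{H2} exist under \eqref{H1}; see \cite{ART,GG} and \cite[Theorem 2.3]{GHR}. The proof does not use this fact.

\begin{corollary}\label{cor:rate}
In case (b) or (c), take $b^k=G_{1/k}b$ for $k\geq1$, and $k_h=\lfloor h^{-1/(1-\gamma)}\rfloor$. Then for all $h\in(0,1)$,
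\[
[X-X^{h,k_h}]_{\cC^{1/2}_{[0,1]}L^m}\leq C\,h^{\frac1{2(1-\gamma)}-\varepsilon}.
\]
In the limit case, the exponent equals $H-\varepsilon$.
\end{corollary}

\subsection{Discussion on the results}\label{sec:discussion}

\paragraph{Theorem~\ref{thm:main} contains the main theorem of \cite{GHR}.}
In \cite[Theorem 2.5]{GHR}, the $b^k$ are smooth and $(h,k)$ ranges over a set $\mathcal D$ such that, for some $\eta\in(0,H)$,
\begin{equation}\label{H3}
\sup_{(h,k)\in\mathcal D}\|b^k\|_\infty h^{\frac12-H}<\infty,\qquad
\sup_{(h,k)\in\mathcal D}\|b^k\|_{\cC^1}h^{\frac12+H-\eta}<\infty.\tag{H3}
\end{equation}
Part (a) there says that $[X^{h,k}-B]_{\cC^{1/2+H}_{[0,1]}L^{m,\infty}}$ is bounded on $\mathcal D$, which follows from our (a). Part (b) is our (b) restricted to $\mathcal D$. Part (c) says that for $\zeta\in(0,1/2)$ and $(h,k)\in\mathcal D$,
\begin{equation}\label{eq:oldc}
[X-X^{h,k}]_{\cC^{1/2-\zeta}_{[0,1]}L^m}\leq C\,\widetilde R^{\,e^{-\mathbf M}-\delta}.
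\end{equation}
Here $\mathbf M>0$ is a non-explicit constant and $\delta\in(0,e^{-\mathbf M})$. The quantity $\widetilde R$ is the bracket $R$ of our (c), with its first term multiplied by $1+|\log\|b-b^k\|_{\B_p^{\tilde\gamma-1}}|$.

On $\mathcal D$, our (a) and (c) bound the left-hand side of \eqref{eq:oldc} by $C\min(1,R)$, and $\min(1,R)\leq\widetilde R^{\,a}$ for every $a\in(0,1]$. Hence \eqref{eq:oldc} holds whatever the value of $\mathbf M$. As in \cite{GHR}, its constant depends on $\mathcal D$ through the bound in (a).

\paragraph{Origin of the ingredients.}
The splitting of the error into three terms comes from \cite{GHR}. So does the observation that only one of the two processes being compared needs conditional moment bounds. In the error estimate of \cite{GHR} that process is the scheme. Here it is the solution, which is why \eqref{H3} disappears.

Lemma~\ref{lem:int} is the simplest instance of stochastic sewing \cite{Le20,Le23}, in which only the martingale part is present. We include the usual dyadic proof; see \cite{PU} for a discrete-time relative. The Gaussian bounds behind Lemma~\ref{lem:gauss} are those used in \cite{BDG}, and Proposition~\ref{prop:quad} is a version of the quadrature estimate of \cite{GHR} with a shorter proof.

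Freezing the drift shortly before a fixed time is a known way to study densities \cite{FP,Romito}. Anzeletti, Galeati, Richard and Tanr\'e \cite{AGRT} used it for conditional laws of fractional SDEs, and the case $p=\infty$ of Proposition~\ref{prop:smooth} is essentially dual to their fixed-time estimate.

For the unperturbed noise, the gain that $p<\infty$ draws from the randomness of $\EE^uB_r$ appears in \cite{ART,GHR}, following \cite{ABLM}. Butkovsky, L\^e and Matsuda \cite{BLM} combine it with Girsanov's theorem and Young equations in $q$-variation. They obtain well-posedness and Lipschitz stability for drifts in Lebesgue spaces, beyond the Catellier--Gubinelli condition. What we add is a direct transfer of this gain from $B$ to $X$ for distributional drifts, and the fixed-time inequality \eqref{eq:key} that closes the error estimate.

\section{Convergence of the tamed Euler scheme}\label{sec:conv}

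\subsection{Proof of Theorem~\ref{thm:main}}

Part (a) is proven in Section~\ref{sec:apriori}. We prove (b) and (c) together.

In the sub-critical case, set $p=\infty$ and $\tilde\gamma=\gamma$. In the limit case, Lemma~\ref{lem:besov}(i) allows us to increase $p$ while keeping $\gamma=\tilde\gamma-d/p$ fixed. This increases $\|b^k\|_{\B_p^{\tilde\gamma}}$ and $\|b-b^k\|_{\B_p^{\tilde\gamma-1}}$ by at most a constant factor, so we assume $p\geq md$. Define
\[
\kappa=\frac12+H(\tilde\gamma-1)=\Big(\frac12+H(\gamma-1)\Big)+\frac{Hd}p .
\]
Both terms on the right are nonnegative. The first is positive in case (b), and the second in case (c). Since also $\tilde\gamma<1$, we have
\begin{equation}\label{eq:kappa}
0<\kappa<\frac12\qquad\text{and}\qquad\frac{Hd}p\leq\kappa .
\end{equation}
From here on the two cases are identical. Put
\[
R=\|b-b^k\|_{\B^{\tilde\gamma-1}_p}+\|b^k\|_\infty h^{\frac12-\varepsilon}+\|b^k\|_\infty\|b^k\|_{\cC^1}h^{1-\varepsilon}.
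\]
The error $\cE=X-X^{h,k}$ is continuous, starts from $0$, and satisfies $\cE_t-\cE_s=E^0_{s,t}+E^1_{s,t}+E^2_{s,t}$, where
\begin{align*}
E^0_{s,t}&=K_t-K_s-\int_s^tb^k(X_r)\,dr,\\
E^1_{s,t}&=\int_s^tZ_r\,dr,\qquad Z_r=b^k(X_r)-b^k(X_r-\cE_r),\\
E^2_{s,t}&=\int_s^t\big(b^k(X^{h,k}_r)-b^k(X^{h,k}_{r_h})\big)\,dr .
\end{align*}

\paragraph{Organisation of the proof.}
We need three results from Section~\ref{sec:reg}: Lemma~\ref{lem:int} to integrate in time, Proposition~\ref{prop:quad} for $E^2$, and Proposition~\ref{prop:smooth}, which we use in the following form. Let $0\leq v\leq u<r\leq1$, let $\xi$ be $\cF_v$-measurable, and let $f\in\cC_b\cap\B_p^{\tilde\gamma-1}$. Then
\begin{equation}\label{eq:smoothX}
\|\EE^uf(X_r-\xi)\|_{L^m|\cF_v}\leq C\|f\|_{\B_p^{\tilde\gamma-1}}(r-u)^{\kappa-\frac12}(r-v)^{-\kappa}.
\end{equation}
Indeed, by part (a) and \eqref{eq:kappa}, the proposition applies on $[v,1]$ to $\psi=X-B-\xi$ with $\beta=\tilde\gamma-1$, and $(r-v)^{-Hd/p}\leq(r-v)^{-\kappa}$.

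\paragraph{Bound on $E^0$.}
Apply \eqref{eq:smoothX} with $v=0$, $\xi=0$ and $f=G_{1/j}(b-b^k)$, whose $\B_p^{\tilde\gamma-1}$ norm is at most $R$. Lemma~\ref{lem:int} with $\rho(r)=CR\,r^{-\kappa}$ gives
\[
\Big\|\int_s^tG_{1/j}(b-b^k)(X_r)\,dr\Big\|_{L^m}\leq CR\,(t-s)^\kappa\Big(\int_s^tr^{-2\kappa}\,dr\Big)^{\frac12}.
\]
The mean of $r^{-2\kappa}$ over $[s,t]$ is at most its mean over $[0,t]$, which is $t^{-2\kappa}/(1-2\kappa)$. As $j\to\infty$, the integral on the left tends to $E^0_{s,t}$ in probability, by \eqref{eq:sol} and because $G_{1/j}b^k\to b^k$ uniformly. By Fatou's lemma,
\begin{equation}\label{eq:E0}
\|E^0_{s,t}\|_{L^m}\leq CR\,(t-s)^{\frac12+\kappa}\,t^{-\kappa}.
\end{equation}

\paragraph{Bound on $E^1$.}
Let $\lambda\geq1$. Until $\lambda$ is chosen below, no constant depends on it. Set
\[
N=\sup_{0\leq u<r\leq1}e^{-\lambda r}(r-u)^{\frac12-\kappa}\|\EE^uZ_r\|_{L^m}.
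\]
This is finite, since $|Z|\leq2\|b^k\|_\infty$. By Lemma~\ref{lem:int},
\begin{equation}\label{eq:E1}
\|E^1_{s,t}\|_{L^m}\leq CNe^{\lambda t}(t-s)^{\frac12+\kappa}.
\end{equation}

Conversely, the increments of $\cE$ control $N$. Fix $u<r$, and put $\ell_n=2^{-n}r$, $r_n=r-\ell_n$ and $\delta_n=\cE_{r_n}-\cE_{r_{n-1}}$. Since $\cE_{r_0}=0$ and $\cE_{r_n}\to\cE_r$,
\[
Z_r=\sum_{n\geq1}\big(b^k(X_r-\cE_{r_{n-1}})-b^k(X_r-\cE_{r_n})\big)
=\sum_{n\geq1}\int_0^1\nabla b^k(X_r-\xi_n^\theta)\,\delta_n\,d\theta,
\]
where $\xi^\theta_n=\cE_{r_{n-1}}+\theta\delta_n$. The partial sums are bounded, so the series converges in $L^m$.

Both $\xi_n^\theta$ and $\delta_n$ are $\cF_{r_n}$-measurable. Let $u'=\max(u,r_n)$, and apply \eqref{eq:smoothX} at the times $r_n\leq u'<r$ to $f=\nabla b^k$, for which $\|f\|_{\B_p^{\tilde\gamma-1}}\leq C$. We obtain
\begin{align*}
\big\|\EE^u[\nabla b^k(X_r-\xi_n^\theta)\,\delta_n]\big\|_{L^m}
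&\leq\Big\|\,|\delta_n|\;\big\|\EE^{u'}\nabla b^k(X_r-\xi_n^\theta)\big\|_{L^m|\cF_{r_n}}\Big\|_{L^m}\\
&\leq C(r-u')^{\kappa-\frac12}\,\ell_n^{-\kappa}\,\|\delta_n\|_{L^m}.
\end{align*}
Now $r-u'=\min(r-u,\ell_n)\geq(r-u)\ell_n$, because both numbers are at most $1$. Summing over $n$ gives
\begin{equation}\label{eq:key}
(r-u)^{\frac12-\kappa}\|\EE^uZ_r\|_{L^m}\leq C\sum_{n\geq1}\ell_n^{-\frac12}\,\|\cE_{r_n}-\cE_{r_{n-1}}\|_{L^m}.
\end{equation}

\paragraph{Bound on $E^2$.}
The paths of $X^{h,k}-B$ are Lipschitz with constant $\|b^k\|_\infty$. Proposition~\ref{prop:quad} therefore gives
\begin{equation}\label{eq:E2}
\|E^2_{s,t}\|_{L^m}\leq CR\,(t-s)^{\frac12+\varepsilon}.
\end{equation}

\paragraph{Conclusion in both cases.}
Adding \eqref{eq:E0}, \eqref{eq:E1} and \eqref{eq:E2}, we find for all $0\leq s<t\leq1$ that
\begin{equation}\label{eq:sum}
\frac{\|\cE_t-\cE_s\|_{L^m}}{(t-s)^{1/2}}\leq CR\Big(\Big(\frac{t-s}t\Big)^\kappa+(t-s)^\varepsilon\Big)+CNe^{\lambda t}(t-s)^\kappa .
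\end{equation}
For $(s,t)=(r_{n-1},r_n)$ we have $t-s=\ell_n\leq2^{-n}$ and $(t-s)/t\leq2^{1-n}$. We insert \eqref{eq:sum} into \eqref{eq:key} and use $e^{-x}\leq x^{-\kappa/2}$ for $x>0$:
\[
e^{-\lambda r}(r-u)^{\frac12-\kappa}\|\EE^uZ_r\|_{L^m}
\leq CR+CN\sum_{n\geq1}\ell_n^\kappa e^{-\lambda\ell_n}
\leq CR+C\lambda^{-\frac\kappa2}N .
\]
Hence $N\leq CR+C\lambda^{-\kappa/2}N$. Choose $\lambda$ so that $C\lambda^{-\kappa/2}\leq1/2$. Then $N\leq2CR$, and \eqref{eq:sum} yields $[\cE]_{\cC^{1/2}_{[0,1]}L^m}\leq CR$ with a new constant. This proves (b) and (c). \qed

\subsection{Proof of Corollary~\ref{cor:rate}}

By Lemma~\ref{lem:besov}, the functions $b^k=G_{1/k}b$ satisfy the hypotheses of the theorem, and
\[
\|b-b^k\|_{\B_p^{\tilde\gamma-1}}\leq Ck^{-\frac12},\qquad\|b^k\|_\infty\leq Ck^{-\frac\gamma2},\qquad\|b^k\|_{\cC^1}\leq Ck^{\frac{1-\gamma}2}.
\]
Since $\frac12h^{-1/(1-\gamma)}\leq k_h\leq h^{-1/(1-\gamma)}$, each term of $R$ is at most $Ch^{\frac1{2(1-\gamma)}-\varepsilon}$ for $k=k_h$. \qed

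\section{Regularisation effect of the fBm at a fixed time}\label{sec:reg}

Throughout this section, $H<1/2$, $m\in[2,\infty)$, $B$ is an $\mathbb F$-fBm, and all times lie in $[0,1]$. Constants may depend on $H,d,m$ and on the exponents in each statement.

\subsection{Besov and Gaussian estimates}

\begin{lemma}\label{lem:besov}
Let $1\leq p\leq q\leq\infty$, $\beta\in\R$ and $t\in(0,1]$.
\begin{enumerate}[label=(\roman*)]
\item $L^p(\R^d)\hookrightarrow\B^0_p$, and $\B^\beta_p\hookrightarrow\B^{\beta'}_q$ if $\beta'-d/q\leq\beta-d/p$. Moreover $\|\nabla f\|_{\B_p^{\beta-1}}\leq C\|f\|_{\B^\beta_p}$.
\item If $\beta<0$, then $\|G_tf\|_{L^p(\R^d)}\leq Ct^{\beta/2}\|f\|_{\B^\beta_p}$.
\item $\|G_tf\|_{\B^\beta_p}\leq\|f\|_{\B^\beta_p}$, and $\|G_tf-f\|_{\B_p^{\beta-a}}\leq Ct^{a/2}\|f\|_{\B^\beta_p}$ for $a\in(0,1]$.
\end{enumerate}
\end{lemma}

These facts are standard. They follow block by block from Bernstein's inequalities and the decay of the heat flow on dyadic blocks; see \cite[Lemmas 2.1 and 2.4, Proposition 2.71]{BCD}.

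Let $\pi_{u,r}=g_{\sigma^2_{u,r}}(\cdot-\EE^uB_r)$ be the conditional density of $B_r$ given $\cF_u$.

\begin{lemma}\label{lem:gauss}
There is $c>0$ such that $c(r-u)^{2H}\leq\sigma_{u,r}^2\leq(r-u)^{2H}$ for all $u<r$. If moreover $0\leq r-r'\leq(r-u)/2$, then
\[
\big\|\,\|\pi_{u,r}-\pi_{u,r'}\|_{L^1(\R^d)}\big\|_{L^m}\leq C\,\frac{r-r'}{r-u}.
\]
\end{lemma}

\begin{proof}
We first estimate means and variances, and for this we let $B$ denote a single component. Since $\EE^uB_r=\EE[B_r\,|\,B_s,\ s\leq u]$, the numbers $\sigma_{u,r}$ and $\|\EE^u(B_r-B_{r'})\|_{L^2}$ depend only on the law of $B$. We may thus estimate them in the Mandelbrot--Van Ness representation \cite{MvN},
\[
B_t=c_H\int_{-\infty}^t\big((t-s)^{H-\frac12}-|s|^{H-\frac12}\one_{s<0}\big)\,d\widetilde W_s .
\]
Conditioning on all increments of $\widetilde W$ before time $u$, instead of the past of $B$, can only decrease the first number and increase the second. Hence $\sigma^2_{u,r}\geq c_H^2\int_u^r(r-s)^{2H-1}ds=c(r-u)^{2H}$. Likewise, by the mean value theorem and $r'-u\geq(r-u)/2$,
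\[
\|\EE^u(B_r-B_{r'})\|^2_{L^2}\leq C(r-r')^2\int_{-\infty}^u(r'-s)^{2H-3}\,ds\leq C(r-r')^2(r-u)^{2H-2}.
\]
By Pythagoras' theorem, $\sigma^2_{u,r}=(r-u)^{2H}-\|\EE^u(B_r-B_u)\|_{L^2}^2$. This gives the upper bound on $\sigma^2_{u,r}$, and also
\begin{align*}
|\sigma^2_{u,r}-\sigma^2_{u,r'}|
&\leq(r-u)^{2H}-(r'-u)^{2H}+2(r-u)^H\|\EE^u(B_r-B_{r'})\|_{L^2}\\
&\leq C(r-r')(r-u)^{2H-1}.
\end{align*}
Back in dimension $d$, the bounds $\|\nabla g_t\|_{L^1(\R^d)}\leq Ct^{-1/2}$ and $\|\partial_tg_t\|_{L^1(\R^d)}\leq Ct^{-1}$ imply
\[
\|\pi_{u,r}-\pi_{u,r'}\|_{L^1(\R^d)}\leq C\frac{|\EE^u(B_r-B_{r'})|}{(r-u)^H}+C\frac{|\sigma^2_{u,r}-\sigma^2_{u,r'}|}{(r-u)^{2H}} .
\]
The result follows, since the $L^m$ and $L^2$ norms of a Gaussian vector are comparable.
\end{proof}

\subsection{Integration in time and freezing of the drift}

\begin{lemma}\label{lem:int}
Let $Z$ be a bounded progressively measurable process on $[s,t]$, let $\kappa>0$ and let $\rho\in L^2(s,t)$. If
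\[
\|\EE^uZ_r\|_{L^m}\leq(r-u)^{\kappa-\frac12}\rho(r)\qquad\text{for all }s\leq u<r\leq t,
\]
then $\big\|\int_s^tZ_r\,dr\big\|_{L^m}\leq C(t-s)^\kappa\|\rho\|_{L^2(s,t)}$.
\end{lemma}

\begin{proof}
For martingale differences $D_i$, the inequalities of Burkholder and Minkowski give $\|\sum_iD_i\|^2_{L^m}\leq C\sum_i\|D_i\|^2_{L^m}$. Let $\Pi_n$ be the partition of $[s,t]$ into $2^n$ equal intervals, and set
\[
I_n=\sum_{[u,v]\in\Pi_n}\EE^u\int_u^vZ_r\,dr .
\]
Then $\int_s^tZ_r\,dr-I_n$ is a sum of $2^n$ martingale differences bounded by $2^{1-n}\sup|Z|$, so it tends to $0$ in $L^m$. With $w$ the midpoint of $[u,v]$,
\[
I_{n+1}-I_n=\sum_{[u,v]\in\Pi_n}(\EE^w-\EE^u)\int_w^vZ_r\,dr
\]
is also a sum of martingale differences. For any $w<v$ in $[s,t]$, the hypothesis and the Cauchy--Schwarz inequality give
\[
\Big\|\EE^w\int_w^vZ_r\,dr\Big\|^2_{L^m}\leq\frac{(v-w)^{2\kappa}}{2\kappa}\int_w^v\rho(r)^2\,dr .
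\]
Therefore $\|I_0\|_{L^m}\leq C(t-s)^\kappa\|\rho\|_{L^2(s,t)}$ and $\|I_{n+1}-I_n\|_{L^m}\leq C2^{-n\kappa}(t-s)^\kappa\|\rho\|_{L^2(s,t)}$. It remains to sum over $n$.
\end{proof}

Given $u<r$ and a process $\psi$, we write from now on
\begin{equation}\label{eq:dyadic}
\ell_n=2^{-n}(r-u),\qquad u_n=r-\ell_n,\qquad\delta_n\psi=\psi_{u_n}-\psi_{u_{n-1}},\qquad\psi^\theta_n=\psi_{u_{n-1}}+\theta\,\delta_n\psi .
\end{equation}
Note that $u_0=u$ and $u_n-u_{n-1}=\ell_n$.

\begin{lemma}\label{lem:freeze}
Let $\psi$ be continuous and adapted on $[u,r]$, and let $f\in\cC_b$. Then, almost surely,
\begin{equation}\label{eq:freeze}
\EE^uf(B_r+\psi_r)=P_{u,r}f(\psi_u)+\sum_{n\geq1}\EE^u[Y_n\,\delta_n\psi],\qquad Y_n=\int_0^1P_{u_n,r}\nabla f(\psi_n^\theta)\,d\theta .
\end{equation}
In particular, for every $\beta<0$,
\begin{equation}\label{eq:basic}
|\EE^uf(B_r+\psi_r)|\leq C\|f\|_{\B^\beta_\infty}\Big((r-u)^{H\beta}+\sum_{n\geq1}\ell_n^{H(\beta-1)}\,\EE^u|\delta_n\psi|\Big).
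\end{equation}
\end{lemma}

\begin{proof}
By dominated convergence, $\EE^uf(B_r+\psi_{u_n})\to\EE^uf(B_r+\psi_r)$. By \eqref{eq:cond}, the term $n=0$ of this sequence is $P_{u,r}f(\psi_u)$. Conditioning first on $\cF_{u_n}$, its $n$-th increment is
\[
\EE^u\big[P_{u_n,r}f(\psi_{u_n})-P_{u_n,r}f(\psi_{u_{n-1}})\big]=\EE^u[Y_n\,\delta_n\psi].
\]
This proves \eqref{eq:freeze}. Lemmas~\ref{lem:besov} and~\ref{lem:gauss} give $\|P_{u,r}f\|_\infty\leq C\|f\|_{\B^\beta_\infty}(r-u)^{H\beta}$ and $|Y_n|\leq C\|f\|_{\B^\beta_\infty}\ell_n^{H(\beta-1)}$, hence \eqref{eq:basic}.
\end{proof}

\subsection{H\"older regularity of the solution and of the scheme}\label{sec:apriori}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We treat both processes at once. Take either $\psi=X-B$ and $\Theta=1$, or $\psi=X^{h,k}-B$ and $\Theta=1+\|b^k\|_\infty h^{1/2-H}$. Fix $S<T$ and an event $A\in\cF_S$, and set
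\[
\Lambda=[\one_A\psi]_{\cC^{1/2+H}_{[S,T]}L^m}.
\]
This is finite, by \eqref{H2} for the solution and because $b^k$ is bounded for the scheme.

Let $f\in\cC_b$ satisfy $\|f\|_{\B^\gamma_\infty}\leq\|b\|_{\B^\gamma_\infty}$. We use \eqref{eq:basic} with $\beta=1-1/(2H)\leq\gamma$, so that $H(\beta-1)=-1/2$. Since $\|\one_A\delta_n\psi\|_{L^m}\leq\Lambda\ell_n^{1/2+H}$, we get for $S\leq u<r\leq T$
\begin{equation}\label{eq:apriori}
\big\|\EE^u[\one_Af(B_r+\psi_r)]\big\|_{L^m}\leq C(r-u)^{H-\frac12}\Big(\Theta\,\PP(A)^{\frac1m}+\Lambda(T-S)^{\frac12}\Big).
\end{equation}
We claim that
\begin{equation}\label{eq:buckle}
\Lambda\leq C\,\Theta\,\PP(A)^{\frac1m}+C(T-S)^{\frac12}\Lambda .
\end{equation}

For the solution, take $f=G_{1/j}b$ in \eqref{eq:apriori} and apply Lemma~\ref{lem:int} with $\kappa=H$ and constant $\rho$ on each $[s,t]\subset[S,T]$. Letting $j\to\infty$, \eqref{eq:sol} and Fatou's lemma give \eqref{eq:buckle}.

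For the scheme, the right-hand side of \eqref{eq:apriori} also bounds $\|\EE^u[\one_Ab^k(X^{h,k}_{r_h})]\|_{L^m}$, up to a constant. Indeed, if $r-u>2h$, then $r_h-u\geq(r-u)/2$, and we apply \eqref{eq:apriori} at time $r_h$. If $r-u\leq2h$, then $\|b^k\|_\infty\leq2\Theta(r-u)^{H-1/2}$. Lemma~\ref{lem:int} again gives \eqref{eq:buckle}.

Let $\tau=(2C)^{-2}$, with $C$ from \eqref{eq:buckle}. If $T-S\leq\tau$, then $\Lambda\leq2C\Theta\,\PP(A)^{1/m}$, and so
\[
\EE\big[\one_A|\psi_T-\psi_S|^m\big]\leq\big(2C\Theta(T-S)^{\frac12+H}\big)^m\,\PP(A).
\]
As $A\in\cF_S$ is arbitrary, $\|\psi_T-\psi_S\|_{L^m|\cF_S}\leq2C\Theta(T-S)^{1/2+H}$ almost surely. A longer interval splits into at most $\lceil1/\tau\rceil$ such intervals. The conditional Minkowski inequality and the tower property finish the proof.
\end{proof}

\subsection{Smoothing by the perturbed fBm}

In the next estimate, the cost of the integrability exponent $p$ is paid on the long time scale $r-v$, rather than on the short one $r-u$.

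\begin{proposition}\label{prop:smooth}
Let $\beta\in(-1/(2H),0)$, $p\in[md,\infty]$ and $\Lambda\geq0$. There is a constant $C=C(H,d,m,\beta,p,\Lambda)$ with the following property. Let $\psi$ be continuous and adapted on $[v,1]$, with
\begin{equation}\label{eq:class}
[\psi]_{\cC^{1/2+H}_{[v,1]}L^{2,\infty}}\leq\Lambda .
\end{equation}
Then for all $f\in\cC_b\cap\B^\beta_p$ and $v\leq u<r\leq1$, almost surely,
\[
\|\EE^uf(B_r+\psi_r)\|_{L^m|\cF_v}\leq C\|f\|_{\B^\beta_p}(r-u)^{H\beta}(r-v)^{-\frac{Hd}p}.
\]
\end{proposition}

\begin{proof}
Condition \eqref{eq:class} is preserved when $\psi$ is stopped at a deterministic time in $[v,1]$, and under convex combinations.

\emph{Step 1: a bound for functions in $L^q$.} For $q\in[d,\infty]$ and $w\in\cC_b\cap L^q(\R^d)$,
\begin{equation}\label{eq:krylov}
|\EE^vw(B_r+\psi_r)|\leq C\|w\|_{L^q(\R^d)}(r-v)^{-\frac{Hd}q}.
\end{equation}
This is trivial for $q=\infty$. Otherwise, use $L^q(\R^d)\hookrightarrow\B_\infty^{-d/q}$ and apply \eqref{eq:basic} on $[v,r]$ with exponent $-d/q$. The $n$-th term of the series is at most $\Lambda\ell_n^{1/2-Hd/q}$. The sum is at most $C\Lambda$ because $Hd/q\leq H<1/2$.

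\emph{Step 2: the frozen term.} For every $\alpha<0$ and every distribution $\varphi\in\B^\alpha_p$,
\begin{equation}\label{eq:frozen}
\|P_{u,r}\varphi(\psi_u)\|_{L^m|\cF_v}\leq C\|\varphi\|_{\B^\alpha_p}(r-u)^{H\alpha}(r-v)^{-\frac{Hd}p},
\end{equation}
where $C$ also depends on $\alpha$. To see this, put $t=\sigma^2_{u,r}$ and $w=|G_{t/2}\varphi|^m$, which belongs to $\cC_b$ by Lemma~\ref{lem:besov}. Jensen's inequality and the bound $g_{t/2}\leq2^{d/2}g_t$ give $|G_t\varphi|^m\leq G_{t/2}w\leq2^{d/2}G_tw$. By \eqref{eq:cond}, it follows that
\[
|P_{u,r}\varphi(\psi_u)|^m\leq2^{\frac d2}\,\EE^uw(B_r+\psi_u).
\]
Take $\EE^v$, and apply \eqref{eq:krylov} with $q=p/m$ to the stopped process $\psi_{\cdot\wedge u}$:
\[
\EE^v|P_{u,r}\varphi(\psi_u)|^m\leq C\|G_{t/2}\varphi\|^m_{L^p(\R^d)}(r-v)^{-\frac{mHd}p}.
\]
Lemmas~\ref{lem:besov}(ii) and~\ref{lem:gauss} now give \eqref{eq:frozen}.

\emph{Step 3: summation.} The first term of \eqref{eq:freeze} is bounded by \eqref{eq:frozen} with $\varphi=f$. For the other terms, the Cauchy--Schwarz inequality, \eqref{eq:class} and $m\geq2$ give
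\[
|\EE^u[Y_n\,\delta_n\psi]|\leq\Lambda\,\ell_n^{\frac12+H}\,\|Y_n\|_{L^m|\cF_u}.
\]
Observe that $\psi^\theta_n$ is the value at time $u_n$ of $\theta\psi+(1-\theta)\psi_{\cdot\wedge u_{n-1}}$, a process that satisfies \eqref{eq:class}. We apply \eqref{eq:frozen} to this process, with $u_n$ in place of $u$, $\varphi=\nabla f$ and $\alpha=\beta-1$. Integrating in $\theta$ yields
\[
\big\|\EE^u[Y_n\,\delta_n\psi]\big\|_{L^m|\cF_v}\leq\Lambda\,\ell_n^{\frac12+H}\|Y_n\|_{L^m|\cF_v}\leq C\|f\|_{\B^\beta_p}\,\ell_n^{\frac12+H\beta}(r-v)^{-\frac{Hd}p}.
\]
Since $-1/2<H\beta<0$, we have $\sum_n\ell_n^{1/2+H\beta}\leq C\leq C(r-u)^{H\beta}$. This completes the proof.
\end{proof}

\subsection{The quadrature error}

\begin{proposition}\label{prop:quad}
Let $\varepsilon\in(0,1/2)$, $h\in(0,1)$ and $f\in\cC^1_b$. Let $\psi$ be adapted, with paths that are Lipschitz with a deterministic constant $L$. Then for all $s<t$,
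\[
\Big\|\int_s^t\big(f(B_r+\psi_r)-f(B_{r_h}+\psi_{r_h})\big)dr\Big\|_{L^m}
\leq C\Big(\|f\|_\infty h^{\frac12-\varepsilon}+L\|f\|_{\cC^1}h^{1-\varepsilon}\Big)(t-s)^{\frac12+\varepsilon}.
\]
\end{proposition}

\begin{proof}
Let $u<r$ and $a\in[0,1]$. For $\varphi\in\cC_b$ and $\cF_u$-measurable $\xi$,
\begin{equation}\label{eq:tv}
\big\|\EE^u[\varphi(B_r+\xi)-\varphi(B_{r_h}+\xi)]\big\|_{L^m}\leq C\|\varphi\|_\infty\Big(\frac h{r-u}\Big)^a .
\end{equation}
This is trivial if $r-u\leq2h$. Otherwise it follows from Lemma~\ref{lem:gauss} with $r'=r_h$.

Set $F(x)=f(B_r+x)-f(B_{r_h}+x)$. In the notation \eqref{eq:dyadic},
\[
F(\psi_r)=F(\psi_u)+\sum_{n\geq1}\int_0^1\nabla F(\psi^\theta_n)\,\delta_n\psi\,d\theta,\qquad|\delta_n\psi|\leq L\ell_n .
\]
To the first term we apply \eqref{eq:tv} with $\varphi=f$ and $a=1/2-\varepsilon$. We condition the $n$-th term on $\cF_{u_n}$, and apply \eqref{eq:tv} at time $u_n$ with $\varphi=\nabla f$ and $a=1-\varepsilon$. This gives
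\[
\|\EE^uF(\psi_r)\|_{L^m}\leq C\|f\|_\infty h^{\frac12-\varepsilon}(r-u)^{\varepsilon-\frac12}+CL\|f\|_{\cC^1}h^{1-\varepsilon}\sum_{n\geq1}\ell_n^\varepsilon .
\]
The last series is bounded by a constant, and $1\leq(r-u)^{\varepsilon-1/2}$. The integrand in the statement differs from $F(\psi_r)$ by at most $L\|f\|_{\cC^1}h$. Lemma~\ref{lem:int}, with $\kappa=\varepsilon$ and constant $\rho$, concludes the proof.
\end{proof}

\end{document}
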